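\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fs}{F_{\mathrm{sep}}}
\newcommand{\lrar}{\longrightarrow}

\begin{document}

\title{Cohomology generated in degree one and decomposing fields: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chebolu, Min\'a\v{c}, Okay, Schultz and Ure determined the finite groups whose mod $p$ cohomology ring is generated in degree one. Their proof rests on Swan's theorem on the nontriviality of restriction. We give a short direct proof, which examines the subsets of $G\times C_p$ containing no coset of $1\times C_p$. It needs neither Swan's theorem nor characteristic classes, norm maps, finite generation or spectral sequences. We also obtain the two theorems of the same authors on minimal decomposing fields from the Merkurjev--Suslin theorem and one computation with a $1$-cochain.
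\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give simpler proofs of the main results of Chebolu, Min\'a\v{c}, Okay, Schultz and Ure \cite{CMOSU}. We start with the question behind those results.

Fix a prime $p$. For a finite or profinite group $G$, write $H^*(G)$ for its continuous cohomology ring with trivial coefficients $\fp$. Let $F$ be a field containing a primitive $p$-th root of unity, with separable closure $\Fs$. By the Bloch--Kato conjecture, now a theorem of Rost and Voevodsky, the group $G_F=\Gal(\Fs/F)$ is an example of a group $G$ for which
\begin{equation}
H^*(G) \text{ is generated in degree one.} \tag{$\star$}
\end{equation}
Quadrelli, Snopce and Vannacci \cite[Remark 2.10]{QSV} predicted that a finite $2$-group satisfying ($\star$), with relations generated in degree two, must be elementary abelian. The following classification confirms this.

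\begin{thm}[{\cite[Theorem 1.1]{CMOSU}}]\label{thm:finite}
A finite group $G$ of order divisible by $p$ satisfies $(\star)$ if and only if $p=2$ and a Sylow $2$-subgroup of $G$ is a nontrivial elementary abelian group with a normal complement.
\end{thm}

The difficulty is to show that every element of order $p$ is detected by some cohomology class of $G$. In \cite{CMOSU} this is quoted from Swan \cite{Swan}, whose argument is topological, and the proof is finished with the Lyndon--Hochschild--Serre spectral sequence and the Schur--Zassenhaus theorem. The other routes to Swan's theorem that we know use Chern classes, the multiplicative norm of Evens, or finite generation of cohomology (see \cite{Venkov,Evens61,Evens63}). Each is quick once the corresponding theory has been built.

Our proof needs none of these theories. Given a subgroup $C\le G$ of order $p$, we picture $G\times C$ as an array with columns $\{g\}\times C$. The subsets containing no full column form a simplicial sphere, whose chain complex defines a class $e\in H^*(G\times C)$. The subgroup $1\times C$ stabilizes no nonempty face, so $e$ is nonzero on it. The diagonal copy of $C$ is itself a face, so $e$ is zero on it. Thus cohomology distinguishes these two copies of $C$. Under ($\star$) a homomorphism $G\to\fp$ must do so, and the theorem follows in a few lines.

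The ingredients have a history. Extension classes of complexes of subsets were studied by Reiner and Webb \cite{RW}, and as Euler classes by G\"u\c{c}l\"ukan and Yal\c{c}\i n \cite{GY}. Letting a group permute the factors of a tensor power is the idea behind the norm in \cite{Evens63}. The contrast between free actions and fixed points on spheres is classical, as is the device of twisting a representation so that its Euler class records lower characteristic classes. Our contribution is the choice of a complex for which both restrictions can be read off directly, and the resulting proof of Theorem~\ref{thm:finite}.

The other main results of \cite{CMOSU} say how far a class must be inflated towards $G_F$ before it becomes a sum of products. All extensions of $F$ below lie in $\Fs$. If $K\subseteq L$ are Galois over $F$ and $\gamma\in H^*(\Gal(K/F))$, we write $\gamma_L$ for the inflation of $\gamma$ to $\Gal(L/F)$.

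\begin{defn}
A class in $H^2(\Gal(K/F))$ is \emph{fully decomposable} if it is a sum of cup products of classes of degree one. A \emph{decomposing field} for $\gamma\in H^2(\Gal(K/F))$ is a field $L\supseteq K$, Galois over $F$, such that $\gamma_L$ is fully decomposable. It is \emph{minimal} if $[L:K]$ is as small as possible.
\end{defn}

Put $F^{(1)}=F$, and let $F^{(n+1)}$ be generated over $F^{(n)}$ by those cyclic extensions of degree $p$ of $F^{(n)}$ that are Galois over $F$. The groups $G_F^{[n]}=\Gal(F^{(n)}/F)$ are pro-$p$ groups.

\begin{thm}[{\cite[Theorem 1.4]{CMOSU}}]\label{thm:degree}
Let $n\ge 3$, and suppose that $\gamma\in H^2(G_F^{[n]})$ is not fully decomposable. Then $\gamma$ has a minimal decomposing field, and any such field is Galois over $F$ and has degree $p$ over $F^{(n)}$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.5]{CMOSU}}]\label{thm:tower}
For $n\ge3$, the smallest field that is a decomposing field for every class in $H^2(G_F^{[n]})$ is $F^{(n+1)}$.
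\end{thm}

The proofs in \cite{CMOSU} use the bijectivity of the norm residue map, Steinberg relations in Heisenberg extensions, Hoechsmann's criterion for embedding problems, and a Frattini argument. We keep only the surjectivity of the norm residue map in degree two, some form of which is unavoidable (Remark~\ref{rem:MS}). The rest is replaced by Lemma~\ref{lem:cochain}. This lemma is the classical transgression written out on cochains, and our use of it follows the idea of Chebolu, Efrat and Min\'a\v{c} in \cite[Lemma 5.5 and Proposition 5.6]{CEM}.

\noindent
\textbf{Outline of paper.}
Section~\ref{sec:prelim} lists the facts that we quote. Theorems~\ref{thm:degree} and~\ref{thm:tower} are proved in Section~\ref{sec:fields}. Theorem~\ref{thm:finite} is proved in Section~\ref{sec:groups}, which depends only on \S\ref{sub:finite}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cohomology of finite groups}\label{sub:finite}
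We use the long exact sequence, graded commutativity, the identification $H^1(G)=\Hom(G,\fp)$, and the following introductory facts; see \cite{Brown}.
\begin{enumerate}
\item[(a)] If $G$ is finite and $M$ is a free $\fp G$-module, then $H^i(G,M)=0$ for $i>0$.
\item[(b)] (K\"unneth) Over a field, the homology of a tensor product of complexes is the tensor product of their homologies. For finite groups $G$ and $G'$, the ring $H^*(G\times G')$ is generated by the inflations of $H^*(G)$ and $H^*(G')$.
\item[(c)] Restriction from $H^*(G)$ to the cohomology of a Sylow $p$-subgroup is injective.
\item[(d)] For the cyclic group $C_p$ we have $H^2(C_p)\neq0$. For $p=2$ we have $H^*(C_2)=\mathbb{F}_2[x]$ with $x$ of degree one.
\end{enumerate}

\subsection{Galois cohomology}
For a profinite group $G$, classes in $H^2(G)$ correspond to central extensions of $G$ by $\fp$. Each class is represented by a continuous cocycle $c$ that is normalized, meaning that $c(\sigma,1)=c(1,\sigma)=0$; see \cite[Ch.~I]{NSW}.

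The kernel of a nonzero continuous homomorphism $G_F\to\fp$ fixes a cyclic extension of $F$ of degree $p$. Hence
\begin{equation}\label{eq:characters}
\text{every continuous homomorphism } G_F\to\fp \text{ factors through } \Gal(F^{(2)}/F).
\end{equation}
Our only arithmetic input is the following.

\begin{thm}[Merkurjev--Suslin \cite{MS}]\label{thm:MS}
If $F$ contains a primitive $p$-th root of unity, then every class in $H^2(G_F)$ is fully decomposable.
\end{thm}

\section{Decomposing fields in degree two}\label{sec:fields}

We first determine exactly where a class vanishes, given that it vanishes somewhere. We write $G_K=\Gal(\Fs/K)$.

\begin{lem}\label{lem:cochain}
Let $K\supseteq F^{(2)}$ be Galois over $F$, and let $\alpha\in H^2(\Gal(K/F))$ satisfy $\alpha_{\Fs}=0$. There is an extension $K_\alpha/K$ of degree $1$ or $p$, Galois over $F$, such that for every $L\supseteq K$ Galois over $F$,
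\[ \alpha_L=0 \iff K_\alpha\subseteq L. \]
\end{lem}

\begin{proof}
Represent $\alpha$ by a normalized cocycle $c$, viewed as a function on $G_F\times G_F$. By hypothesis there is a continuous $f\colon G_F\to\fp$ with $c(\sigma,\tau)=f(\sigma)+f(\tau)-f(\sigma\tau)$. Since $c$ vanishes when either argument lies in $G_K$,
\begin{equation}\label{eq:f}
f(\sigma\nu)=f(\sigma)+f(\nu)=f(\nu\sigma)\qquad(\sigma\in G_F,\ \nu\in G_K).
\end{equation}
Thus $f|_{G_K}$ is a homomorphism, and applying $f$ to $\sigma\nu=(\sigma\nu\sigma^{-1})\sigma$ gives $f(\nu)=f(\sigma\nu\sigma^{-1})$. So the kernel of $f|_{G_K}$ is a closed normal subgroup of $G_F$, of index $1$ or $p$ in $G_K$. Let $K_\alpha$ be its fixed field.

If $K_\alpha\subseteq L$, then $f$ factors through $\Gal(L/F)$ by \eqref{eq:f}, so $\alpha_L=0$. Conversely, if $\alpha_L=0$, then $c$ is also the coboundary of a continuous function $f'$ that factors through $\Gal(L/F)$. The difference $f-f'$ is a homomorphism, so it vanishes on $G_L$ by \eqref{eq:characters}. For $\nu\in G_L$ we get $f(\nu)=f'(\nu)=f'(1)=c(1,1)=0$. Hence $K_\alpha\subseteq L$.
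\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $K=F^{(n)}$. By Theorem~\ref{thm:MS} and \eqref{eq:characters}, there is a fully decomposable $\delta\in H^2(\Gal(K/F))$ with $\delta_{\Fs}=\gamma_{\Fs}$. By Lemma~\ref{lem:cochain}, the classes $\gamma$ and $\delta$ agree over $K_{\gamma-\delta}$, which is therefore a decomposing field for $\gamma$. Since $K$ is not one, $[K_{\gamma-\delta}:K]=p$.

It remains to show that every decomposing field $L$ contains $K_{\gamma-\delta}$. The class $(\gamma-\delta)_L$ is fully decomposable, so by \eqref{eq:characters} it equals $\beta_L$ for some $\beta\in H^2(G_F^{[2]})$. We have $\beta_{\Fs}=0$, and
\[ (F^{(2)})_\beta\subseteq F^{(3)}\subseteq L \]
by the definition of $F^{(3)}$. Lemma~\ref{lem:cochain}, applied to $\beta$, gives $(\gamma-\delta)_L=\beta_L=0$. Applied to $\gamma-\delta$, it then gives $K_{\gamma-\delta}\subseteq L$.
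\end{proof}

We used the hypothesis on $\gamma$ only to exclude $K_{\gamma-\delta}=K$. So we have shown that, for \emph{every} $\gamma\in H^2(G_F^{[n]})$, the field $K_{\gamma-\delta}$ is the smallest decomposing field under inclusion. In particular, the minimal decomposing field is unique.

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Again put $K=F^{(n)}$. Every field $K_{\gamma-\delta}$ lies in $F^{(n+1)}$, so $F^{(n+1)}$ is a decomposing field for all classes. It now suffices to show that each cyclic extension $E/K$ of degree $p$ that is Galois over $F$ is the smallest decomposing field of some class.

The extension
\[ 1\lrar\Gal(E/K)\lrar\Gal(E/F)\lrar G_F^{[n]}\lrar1 \]
is central, because a pro-$p$ group acts trivially on a group of order $p$. Identify $\Gal(E/K)$ with $\fp$, and let $\gamma$ be the class of the extension. Then $\gamma_E=0$, since the pullback to $\Gal(E/F)$ is split by the diagonal. Also $\gamma\ne0$, since a splitting would give a homomorphism $\Gal(E/F)\to\fp$ that is nonzero on $\Gal(E/K)$, contrary to \eqref{eq:characters}. Lemma~\ref{lem:cochain} gives $K\subsetneq K_\gamma\subseteq E$, so $K_\gamma=E$. As $\gamma_{\Fs}=0$, we may take $\delta=0$, and $E$ is the smallest decomposing field for $\gamma$.
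\end{proof}

\begin{rem}\label{rem:MS}
Let $F(p)=\bigcup_n F^{(n)}$ be the maximal $p$-extension of $F$. Every class in $H^2(\Gal(F(p)/F))$ is inflated from some $G_F^{[n]}$, so Theorem~\ref{thm:degree} implies that it is fully decomposable. Any proof of Theorem~\ref{thm:degree} must therefore use or reprove this form of the Merkurjev--Suslin theorem.
\end{rem}

\section{Finite groups with cohomology generated in degree one}\label{sec:groups}

\begin{lem}\label{lem:sphere}
Let $C=\langle h\rangle$ be a subgroup of order $p$ of a finite group $G$. The homomorphisms
\[ \iota,\Delta\colon C\lrar G\times C,\qquad \iota(c)=(1,c),\quad \Delta(c)=(c,c), \]
induce different maps $H^*(G\times C)\to H^*(C)$.
\end{lem}

\begin{proof}
Let $\Gamma=G\times C$ act on itself by left multiplication. It permutes the \emph{columns} $\{g\}\times C$, so it acts on the simplicial complex whose faces are the subsets of $\Gamma$ containing no column. Let $T$ be the augmented oriented chain complex of this simplicial complex over $\fp$, graded by number of vertices. Thus $T_0=\fp$, and $T_i=0$ for $i>d:=(p-1)|G|$.

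\emph{The class $e$.} The chain complex of all subsets of one column is exact. Hence the complex of its proper subsets has one-dimensional homology, spanned in degree $p-1$ by
\[ z_g=\partial\,[(g,1),(g,h),\dots,(g,h^{p-1})]. \]
A face is a choice of a proper subset of each column, so $T$ is the tensor product of these $|G|$ complexes. By (b), the homology of $T$ is one-dimensional, spanned by the product $z\in T_d$ of the $z_g$. The group $\Gamma$ permutes the $z_g$ up to sign, so it fixes $z$ up to sign. For $p=2$ signs do not matter. For odd $p$ none arise, since rotating a column is an even permutation and each $z_g$ has even degree. So $\Gamma$ fixes $z$.

Let $Z_i\subseteq T_i$ be the module of cycles. Then $Z_0=\fp$ and $Z_d=\fp z$ are trivial modules, and we have exact sequences
\begin{equation}\label{eq:ses}
0\lrar Z_i\lrar T_i\overset{\partial}{\lrar} Z_{i-1}\lrar0\qquad(1\le i\le d).
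\end{equation}
Define $e$ to be the image of $1$ under the composite of their connecting maps
\begin{equation}\label{eq:connecting}
\fp=H^0(\Gamma,Z_0)\lrar H^1(\Gamma,Z_1)\lrar\cdots\lrar H^d(\Gamma,Z_d)=H^d(\Gamma).
\end{equation}
By naturality, $\iota^*e$ and $\Delta^*e$ are given by the same composite for the group $C$, acting through $\iota$ and $\Delta$ respectively.

\emph{We have $\iota^*e\ne0$.} Let $C$ act through $\iota$. A $C$-stable subset of $\Gamma$ is a union of columns, so no nonempty face is stable. As $C$ has prime order, it permutes the nonempty faces freely, and $T_i$ is a free $\fp C$-module for $i\ge1$. The kernel of the $i$-th connecting map is the image of $H^{i-1}(C,T_i)$. For $i\ge2$ this group is zero by (a). For $i=1$ it is spanned by the column sums, and $\partial$ sends each of these to $p=0$. So all the connecting maps are injective.

\emph{We have $\Delta^*e=0$.} Let $C$ act through $\Delta$. The set $\Delta(C)$ is $C$-stable, and it is a face because it meets each column at most once. Its subsets span an exact subcomplex $T'\subseteq T$ of $\fp C$-modules. The cycles $Z'_i$ of $T'$ fit into exact sequences like \eqref{eq:ses}, which map to \eqref{eq:ses} by inclusion, and $Z'_0=Z_0$. The composite \eqref{eq:connecting} for $C$ therefore factors through $H^d(C,Z'_d)$. But $Z'_d=\partial T'_{d+1}=0$.
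\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that $G$ satisfies ($\star$). Let $h\in G$ be any element of order $p$, and put $C=\langle h\rangle$. By (b) and ($\star$), the ring $H^*(G\times C)$ is generated by the inflations of $H^1(G)$ and $H^*(C)$. The ring homomorphisms $\iota^*$ and $\Delta^*$ agree on the latter, so by Lemma~\ref{lem:sphere} they differ on the inflation of some $\chi\in H^1(G)$. They send this class to $0$ and $\chi|_C$ respectively. After scaling $\chi$, we obtain
\begin{equation}\label{eq:chi}
\text{a homomorphism } \chi\colon G\to\fp \text{ with } \chi(h)=1.
\end{equation}

Let $N$ be the intersection of the kernels of all homomorphisms $G\to\fp$. Then $G/N$ is an elementary abelian $p$-group. By \eqref{eq:chi}, $N$ has no element of order $p$, so $p\nmid|N|$. A Sylow $p$-subgroup of $G$ therefore maps isomorphically onto $G/N$. It is thus elementary abelian with normal complement $N$, and it is nontrivial because $p$ divides $|G|$.

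To see that $p=2$, fix $h$ and $\chi$ as in \eqref{eq:chi}. The map $g\mapsto h^{\chi(g)}$ is a retraction of $G$ onto $C$, so restriction $H^*(G)\to H^*(C)$ is onto. Hence $H^*(C)$ is generated by the class $x=\chi|_C$, which spans $H^1(C)$. By (d) we have $x^2\ne0$, while graded commutativity gives $2x^2=0$. So $p=2$.

Conversely, let $p=2$, and suppose that a Sylow $2$-subgroup $P$ is elementary abelian and has a normal complement. Restriction $H^*(G)\to H^*(P)$ is injective by (c), and it is surjective because $P$ is a retract of $G$. Finally, $H^*(P)$ is generated in degree one by (b) and (d).
\end{proof}

\begin{Ex}
For $G=C=C_2$, the simplicial complex in Lemma~\ref{lem:sphere} is the boundary of a square whose diagonals are the two columns. The element $\iota(h)$ acts as the half-turn, and $\Delta(h)$ acts as a reflection preserving the edge $\Delta(C)$. If $x$ and $y$ are the degree one classes of the factors $G$ and $C$, then $e=y(x+y)$.
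\end{Ex}

In a $p$-group the normal complement is trivial, so we recover the answer given in \cite{CMOSU} to the question raised in \cite{QSV}.

\begin{cor}
The nontrivial finite $p$-groups satisfying $(\star)$ are exactly the nontrivial elementary abelian $2$-groups.
\end{cor}

\end{document}
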